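\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Helfrich Boundary Value Problem without Surface Tension\\
and a Runge Theorem for Constant Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Runge theorem for surfaces of constant mean curvature $H_0\neq0$. Outside discs of small total area, every compact immersed surface can be approximated by a properly immersed surface of mean curvature $H_0$ with the same boundary, the same genus and finitely many Delaunay ends. The approximation is smooth on regions where the given surface already has mean curvature $H_0$. Hence a dense set of Dirichlet data is spanned by unbranched noncompact Helfrich immersions of zero energy.\\
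We also settle the minimisation problem for compact surfaces when the surface tension $\lambda$ vanishes. The infimum of the Helfrich energy is then zero for all boundary data. For small $\lambda>0$ it is at most $C\sqrt\lambda$, and this order is sharp whenever a certain flux of the data is nonzero.
\end{abstract}

\section{Introduction}
\label{sec:1}
Let $f:\Sigma\to\R^3$ be an immersion of an oriented surface, with unit normal $\nu$, area measure $\mu_g$, second fundamental form $A$ and mean curvature $\bar H=\Delta_ff\cdot\nu$. Its Helfrich energy (see \cite{Canham}, \cite{Helfrich}) with spontaneous curvature $H_0$ and surface tension $\lambda$ is
\begin{equation}
\label{eq:1_1}
W_{H_0,\lambda}(f)=\int_\Sigma(\bar H-H_0)^2+\lambda\,d\mu_g .
\end{equation}
Critical points are called Helfrich immersions. In terms of the Jacobi operator $J=\Delta_f+|A|^2$ they solve
\begin{equation}
\label{eq:1_2}
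2J(\bar H-H_0)-\bar H\big((\bar H-H_0)^2+\lambda\big)=0 .
\end{equation}
For $\lambda=0$ every immersion with $\bar H\equiv H_0$ is a solution of zero energy.

The Dirichlet problem for the Willmore energy ($H_0=\lambda=0$) was solved among branched immersions by Sch\"atzle \cite{Schaetzle}, and with an area constraint by Da Lio, Palmurella and Rivi\`ere \cite{DPR}. Eichmann \cite{Eichmann} obtained branched solutions for every $H_0$ and every $\lambda>0$. The positive tension is what bounds the area and the Willmore energy of his minimising sequence. In the existence results for closed membranes, see e.g.\ \cite{Eichmann2}, \cite{MondinoScharrer} and \cite{RuppScharrer}, the area is prescribed instead. None of these results covers the Dirichlet problem for the pure bending energy, that is $\lambda=0$ and $H_0\neq0$. We show that this problem behaves in the opposite way to the case $\lambda>0$: the boundary conditions impose no positive lower bound on the energy at all.

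Let $\Gamma\subset\R^3$ be a smooth, closed, embedded and oriented curve, possibly disconnected, and let ${\bf n}$ be a smooth unit normal field along $\Gamma$. Let $\Sigma$ be a compact oriented surface without closed components. We write $\mathcal A$ for the set of smooth immersions $f:\Sigma\to\R^3$ with
\begin{equation}
\label{eq:1_3}
\left\{\begin{array}{l}
f|_{\partial\Sigma}\text{ is an orientation preserving diffeomorphism onto }\Gamma,\\
\text{the inner conormal of $f$ equals }{\bf n}\circ f\text{ on }\partial\Sigma .
\end{array}\right.
\end{equation}
The data are \emph{admissible} for $\Sigma$ if $\mathcal A\neq\emptyset$. We put
\begin{equation}
\label{eq:1_4}
m(\lambda):=\inf_{\mathcal A}W_{H_0,\lambda},\qquad
F:=\int_\Gamma{\bf n}\,ds+\frac{H_0}{2}\int_\Gamma x\times dx\in\R^3 .
\end{equation}

\begin{theorem}
\label{1_1}
Let $H_0\neq0$ and let $(\Gamma,{\bf n})$ be admissible for $\Sigma$.
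\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is $f\in\mathcal A$ with $\sup|\bar H-H_0|+W_{H_0,0}(f)<\varepsilon$. Thus $m(0)=0$, and a minimiser in $\mathcal A$ exists if and only if $\mathcal A$ contains an immersion with $\bar H\equiv H_0$. This never happens if $F\neq0$. For $\lambda<0$ we have $m(\lambda)=-\infty$.
\item[(ii)] There is $C=C(\Gamma,{\bf n},\Sigma,H_0)$ such that
\begin{equation*}
2|F|\sqrt\lambda\le m(\lambda)\le C\sqrt\lambda\qquad\text{for }0<\lambda\le1 .
\end{equation*}
If $F\neq0$, then every $f\in\mathcal A$ with $W_{H_0,\lambda}(f)\le2m(\lambda)$ has area between $C^{-1}\lambda^{-1/2}$ and $C\lambda^{-1/2}$.
\end{enumerate}
\end{theorem}

So the assumption $\lambda>0$ in \cite{Eichmann} cannot be dropped from the minimisation, not even for the boundary data of a flat disc. Since area escapes as $\lambda\to0$, it is natural to look for solutions of zero energy among noncompact surfaces. Our main theorem shows that they exist in abundance. By a \emph{Delaunay end} we mean a punctured disc which, near the puncture, is a normal graph over one half of an unduloid or a nodoid, with a graph function that decays exponentially.

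\begin{theorem}
\label{1_2}
Let $H_0\neq0$ and let $f:\Sigma\to\R^3$ be a smooth immersion of a compact connected oriented surface, with or without boundary. Let $K\subsetneq\Sigma$ be compact, possibly empty. Assume that $K$ contains every component of $\partial\Sigma$ which it meets, and that $\bar H=H_0$ in a neighbourhood of $K$.

Then for all $\varepsilon>0$ and $k\in\mathbb N$ there are finitely many disjoint closed discs $D_i\subset\Sigma\setminus(K\cup\partial\Sigma)$ of total area less than $\varepsilon$, points $x_i$ in their interiors, and a smooth proper immersion $f_*:\Sigma\setminus\{x_i\}_i\to\R^3$ such that
\begin{enumerate}
\item[(i)] $f_*$ has constant mean curvature $H_0$ and a Delaunay end at each $x_i$,
\item[(ii)] $f_*=f$ on $\partial\Sigma$,
\item[(iii)] $\|f_*-f\|_{C^1(\Sigma\setminus\bigcup_iD_i)}+\|f_*-f\|_{C^k(K)}<\varepsilon$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the mean curvature of $f$ away from $K$. In particular every closed immersed oriented surface is approximated, in the sense of (iii), by complete surfaces of constant mean curvature $H_0$ and of the same genus.

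\begin{corollary}
\label{1_3}
Let $H_0\neq0$.
\begin{enumerate}
\item[(i)] Every $\Gamma$ bounds a properly immersed surface of mean curvature $H_0$ with finitely many Delaunay ends. Its conormal can be chosen uniformly close to any admissible ${\bf n}$.
\item[(ii)] Among the data admissible for $\Sigma$, a $C^\infty$-dense set has the following property: the problem \eqref{eq:1_2}, \eqref{eq:1_3} with $\lambda=0$ has a smooth, unbranched, proper solution of zero energy on $\Sigma$ minus finitely many points.
\item[(iii)] Every compact connected domain with nonempty smooth boundary in an oriented immersed surface of mean curvature $H_0$ is a $C^\infty$-limit of domains in complete, properly immersed surfaces of mean curvature $H_0$, finite topology and Delaunay ends.
\end{enumerate}
\end{corollary}

\begin{remark}
\label{1_4}
Ends cannot be avoided in (i). By Heinz's flux argument \cite{Heinz}, a compact surface of mean curvature $H_0$ with boundary $\Gamma$ can only exist if $|H_0\int_\Gamma x\times dx|$ is at most twice the length of $\Gamma$. In (ii) a dense set cannot be replaced by all data, since along a real analytic curve the conormal of a surface of constant mean curvature is real analytic. We make no claim about embeddedness. Nor do we decide whether for $\lambda>0$ all admissible data bound an unbranched compact solution.
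\end{remark}

Runge theorems are known for minimal surfaces, where they rest on the Weierstrass representation, see \cite{Lopez} and \cite{AFL}. For $H_0\neq0$, complete examples have been built by gluing Delaunay ends to special building blocks, such as spheres \cite{Kapouleas}, \cite{Traizet}, minimal $k$-noids \cite{MazzeoPacard}, or given surfaces of the same constant mean curvature \cite{MPP}. In Theorem \ref{1_2} the building block is an arbitrary surface. Theorem \ref{1_1}(i) may be compared with the work of Lawson and Michelsohn \cite{LawsonMichelsohn}, who deform immersions to immersions of positive mean curvature. Here the mean curvature is pinched around any given nonzero value.

The proofs rest on the following mechanism. A Delaunay neck with small signed parameter $\tau$ looks from afar like the graph of $\tau\log r$, so it acts on the surrounding sheet as a point force of strength $2\pi\tau$. We attach about $\rho^{-2}$ necks at mutual distance comparable to $\rho$, with $\tau_i=O(\rho^2)$ and
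\begin{equation*}
\sum_i2\pi\tau_i\delta_{x_i}\approx(\bar H-H_0)\mu_g .
\end{equation*}
Between the necks the surface then has mean curvature close to $H_0$, although it has hardly moved. The same effect of many small necks underlies Gro\ss e-Brauckmann's counterexample \cite{GrosseBrauck} to the lower semicontinuity of \eqref{eq:1_1}. The use of logarithmically singular solutions of the linearised equation goes back to Kapouleas, see \cite{Kapouleas2}.

In section \ref{sec:2} we construct ends with prescribed boundary behaviour, by a variant of the analysis of Mazzeo and Pacard \cite{MazzeoPacard}. Section \ref{sec:3} contains the key estimate. If the neck parameters are treated as unknowns, the linearised problem has a right inverse whose norm does not depend on the number of necks. A sign argument taken from Bang's solution of the plank problem \cite{Bang} prevents the necks from closing. Section \ref{sec:4} proves Theorem \ref{1_2} and Corollary \ref{1_3}. In section \ref{sec:5} we close each neck with a sphere instead of an end. This costs energy $O(\tau_i^2)$ per neck, hence $O(\rho^2)$ in total, and yields Theorem \ref{1_1}.

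By scaling and, if necessary, reversing all orientations, we assume from now on that
\begin{equation*}
H_0=2 .
\end{equation*}
We fix $\alpha\in(0,1)$. The symbol $O_\rho(\delta)$ denotes a function whose derivatives of each order $j\ge0$ are bounded by $C_j\delta\rho^{-j}$. Constants never depend on $\rho$.

\section{Delaunay Ends}
\label{sec:2}
Let ${\bf e}_\theta=(\cos\theta,\sin\theta)$. Consider a surface of revolution whose profile in the $(r,x_3)$-half-plane has unit tangent $(\cos\phi,\sin\phi)$, with normal $\nu=(-\sin\phi\,{\bf e}_\theta,\cos\phi)$. Wherever $\cos\phi\neq0$ we have
\begin{equation}
\label{eq:2_1}
\bar H=\frac1r\frac{d}{dr}(r\sin\phi).
\end{equation}
For $0<|\tau|\le\frac1{20}$ the relation
\begin{equation}
\label{eq:2_2}
r\sin\phi=\tau+r^2
\end{equation}
defines a Delaunay surface with $\bar H=2$. It is an unduloid if $\tau>0$ and a nodoid if $\tau<0$. It has a conformal parametrisation $X(s,\theta)=(r(s){\bf e}_\theta,x_3(s))$ with
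\begin{equation}
\label{eq:2_3}
r'=-r\cos\phi,\qquad x_3'=-r\sin\phi,\qquad\phi'=\tau/r-r .
\end{equation}
The radius oscillates periodically between $r_-$ and $r_+$, where $r_-r_+=|\tau|$ and $r_-^2+r_+^2=1-2\tau$. In each period $x_3$ changes by the same nonzero amount. The principal curvatures are $1\pm\tau/r^2$, so
\begin{equation}
\label{eq:2_4}
\mathcal L:=r^2J=\partial_s^2+\partial_\theta^2+q,\qquad
0<q=2r^2+\frac{2\tau^2}{r^2}\le2-4\tau\le\frac{11}5 .
\end{equation}
Both $r$ and $\tau/r$ are bounded. By \eqref{eq:2_3}, the pieces $X([s,s+1]\times S^1)$ therefore have bounded geometry after scaling by $1/r(s)$, uniformly in $s$ and $\tau$.

Over $2|\tau|\le r\le\frac14$, a sheet with $\cos\phi>0$ is the graph of a function $w_\tau(r)$, where $w_\tau'(1+w_\tau'^2)^{-1/2}=\tau/r+r$. If $|\tau|\le C\rho^2$ and $r$ is comparable to $\rho$, then
\begin{equation}
\label{eq:2_5}
w_\tau=\text{const}+\tau\log r+\tfrac12r^2+O_\rho(\rho^4).
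\end{equation}

For functions on $[0,\infty)\times S^1$ we use the norms
\begin{equation*}
\|w\|_k:=\sup_{s\ge0}e^{5s/4}\|w\|_{C^{k,\alpha}([s,s+1]\times S^1)} .
\end{equation*}

\begin{lemma}
\label{2_1}
If $\|\sigma\|_0<\infty$, there is exactly one $w=:\mathcal R\sigma$ with $\|w\|_2<\infty$, $\mathcal Lw=\sigma$ and $w(0,\cdot)\in\operatorname{span}\{1,\cos\theta,\sin\theta\}$. It satisfies $\|w\|_2\le C\|\sigma\|_0$, where $C$ depends neither on $\tau$ nor on the choice of the circle $s=0$.
\end{lemma}
\begin{proof}
We treat the Fourier modes $j=0,1$ and $j\ge2$ separately.

For $j=0,1$ the equation is $y''+(q-j^2)y=\sigma_j$. Since $|1+j^2-q|\le2$, the function $\zeta=(y^2+y'^2)^{1/2}$ satisfies $|\zeta'|\le\zeta+|\sigma_j|$. Hence no nontrivial homogeneous solution decays faster than $e^{-s}$. Integrating from infinity gives a solution with
\begin{equation*}
\zeta(s)\le\int_s^\infty e^{s'-s}|\sigma_j(s')|\,ds'\le Ce^{-5s/4}\|\sigma\|_0 .
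\end{equation*}

On the modes $j\ge2$ the form $\int|\nabla w|^2-qw^2$ is coercive by \eqref{eq:2_4}. So there is a unique solution in $W^{1,2}_0$. The function $n(s)=\|w(s,\cdot)\|_{L^2(S^1)}$ vanishes at $0$ and at $\infty$, and in the weak sense
\begin{equation*}
n''\ge\tfrac95n-Ce^{-5s/4}\|\sigma\|_0 .
\end{equation*}
As $\frac95>(\frac54)^2$, the maximum principle yields $n\le Ce^{-5s/4}\|\sigma\|_0$. Schauder estimates on unit pieces finish the proof.
\end{proof}

The next lemma says that every function of the form $t\log|Y|+\frac12|Y|^2+\text{harmonic}$ is, up to a small error, the rescaled collar of an exact end. We write $B_1\subset\R^2$ for the unit disc.

\begin{lemma}
\label{2_2}
Let $T\ge1$. There is $C=C(T)$ such that the following holds for all small $\rho$. Let $0<|t|\le T$ and let $p$ be harmonic in $B_1$ with $\|p\|_{C^{2,\alpha}(\overline{B_1})}\le T$. Then there is a Delaunay end with $\bar H=2$, whose boundary collar is the graph over $\frac\rho2\le|y|\le\rho$, with upward normal, of
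\begin{equation}
\label{eq:2_6}
\rho^2\Big(t\log|Y|+\tfrac12|Y|^2+p(Y)+\gamma(Y)\Big),\qquad Y=y/\rho .
\end{equation}
Here $\|\gamma\|_{C^{2,\alpha}}\le C\rho^{3/4}$. For fixed $\rho$, the map $(t,p)\mapsto\gamma$ is continuous from $\R\times C^0$ to $C^2$ on the set of these $(t,p)$.
\end{lemma}
\begin{proof}
Put $\tau=t\rho^2$ and normalise $X$ by $r(0)=\rho$ and $\cos\phi(0)>0$. For $s\ge0$ we have $\rho e^{-s}\le r\le\rho e^s$, and therefore
\begin{equation}
\label{eq:2_7}
q+|q'|\le C\min\{1,\rho^2e^{2s}\}\le C(\rho e^s)^{3/4}.
\end{equation}
For $|s|\le4$ we have $\phi=O(\rho)$ and $r=\rho e^{-s}(1+O(\rho^2))$, and these estimates may be differentiated.

Write $p=p_1+p_2$, where $p_1$ is affine and $p_2=O(|Y|^2)$. Translate $X$ vertically, and rotate it by an angle $O(\rho)$ about a horizontal line through the origin. By \eqref{eq:2_5} this can be done so that the piece $|s|\le4$ becomes the graph of
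\begin{equation*}
\rho^2\big(t\log|Y|+\tfrac12|Y|^2+p_1(Y)\big)+O_\rho(\rho^4).
\end{equation*}
The rotation changes horizontal positions on this piece by $O(\rho^3)$. Hence there is a reparametrisation, $O(\rho^2)$-close to the identity and trivial for $s\ge2$, after which the horizontal component is exactly $\rho e^{-s}{\bf e}_\theta$ for $0\le s\le1$. Call the result $\hat X$. Let $\xi$ be the vector field which interpolates, by a fixed cut-off function, between $e_3$ for $s\le1$ and the normal of $\hat X$ for $s\ge2$. All these choices can be made continuously in $(t,p_1)$.

Define $\mathcal N$ by
\begin{equation*}
r^2\big(\bar H(\hat X+w\xi)-2\big)=\mathcal Lw+\mathcal N(w).
\end{equation*}
Then $\mathcal N(0)=0$. For $s\ge2$, $\mathcal N$ is the quadratic remainder of the mean curvature operator. Scaling each unit piece by $1/r(s)$ shows that it has size $|w|^2/r\le\rho^{-1}e^s|w|^2$. For $s\le3$ there is in addition a linear term with coefficients $O(\rho)$, since $\rho^{-1}\hat X$ and $\xi$ are $O(\rho)$-close to a translate of $\rho^{-1}X$ and to $\nu$. So for $\|w\|_2,\|\tilde w\|_2\le C\rho^2$ the map $\hat X+w\xi$ is an immersion, and
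\begin{equation}
\label{eq:2_8}
\|\mathcal N(w)-\mathcal N(\tilde w)\|_0\le C\rho\|w-\tilde w\|_2 .
\end{equation}

The function $w_0(s,\theta)=\rho^2p_2(e^{-s}{\bf e}_\theta)$ is harmonic on the cylinder, and its $C^{2,\alpha}$-norm on $[s,s+1]\times S^1$ is at most $C\rho^2e^{-2s}$. By \eqref{eq:2_7},
\begin{equation*}
\|\mathcal Lw_0\|_0=\|qw_0\|_0\le C\rho^{11/4}.
\end{equation*}
Lemma \ref{2_1} and \eqref{eq:2_8} show that
\begin{equation*}
w_1\mapsto-\mathcal R\big(qw_0+\mathcal N(w_0+w_1)\big)
\end{equation*}
is a contraction of a ball $\{\|w_1\|_2\le C\rho^{11/4}\}$. With its fixed point $w_1$, the immersion $\hat X+(w_0+w_1)\xi$ has $\bar H=2$ and is a Delaunay end. On $0\le s\le1$ it is a graph of the form \eqref{eq:2_6}, with $\gamma=\rho^{-2}w_1+O(\rho^2)$.

Finally let $t_n\to t\neq0$ and $p_n\to p$ uniformly. Along a subsequence the corresponding fixed points converge in $C^2_{loc}$. By the uniqueness in Lemma \ref{2_1}, the limit is the fixed point belonging to $(t,p)$. This gives the continuity of $\gamma$.
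\end{proof}

\section{The Linear Problem}
\label{sec:3}
Let $f$, $\Sigma$ and $K$ be as in Theorem \ref{1_2}. We choose a compact neighbourhood $\Omega\neq\Sigma$ of $K$ with smooth boundary, such that $\bar H=2$ near $\Omega$ and $\Omega$ contains every component of $\partial\Sigma$ which it meets. If $K=\emptyset$ we take $\Omega=\emptyset$. Every component of $\Omega$ has a boundary curve in the interior of $\Sigma$. Pushing these curves outwards strictly decreases all Dirichlet eigenvalues of $-J$ on $\Omega$, by unique continuation. So we may assume that $0$ is not an eigenvalue. Subtracting a harmonic extension and using $W^{2,2}\subset C^0$, we get
\begin{equation}
\label{eq:3_1}
\sup_\Omega|u|\le C\Big(\sup_{\partial\Omega}|u|+\|Ju\|_{L^2(\Omega)}\Big).
\end{equation}

Fix $N\ge20$. For small $\rho$ let $\{x_i\}_{i\in I}$ be a maximal $N\rho$-separated subset of
\begin{equation*}
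\{x\in\Sigma:\ \dist(x,\Omega\cup\partial\Sigma)\ge N\rho\}.
\end{equation*}
Every point of $\Sigma\setminus\Omega$ is within distance $CN\rho$ of at least two of the $x_i$. Moreover $|I|\le C_0(N\rho)^{-2}$, where $C_0$ depends only on $f$. All other constants in sections \ref{sec:3} and \ref{sec:4} may depend on $f$, $\Omega$ and $N$.

Near $x_i$ the surface is the graph over its tangent plane of a function of size $O(|y|^2)$. We multiply this function by a cut-off which vanishes for $|y|\le5\rho$ and equals $1$ for $|y|\ge8\rho$. The resulting immersion $f_\rho$ agrees with $f$ near $\Omega\cup\partial\Sigma$ and satisfies
\begin{equation}
\label{eq:3_2}
\|f_\rho-f\|_{C^1}\le C\rho,\qquad|\nabla^jA_{f_\rho}|\le C_j\rho^{-j}.
\end{equation}
Until the end of section \ref{sec:4}, the metric $g$, the normal $\nu$ and the operator $J$ are those of $f_\rho$. Near $x_i$ we use the coordinate $Y=y/\rho$ and put $D_i=\{|Y|\le1\}$. On $\{|Y|\le5\}$ the surface is flat and $J=\Delta$. Fix a smooth radial function $\beta\ge0$ with support in $\{|Y|\le\frac12\}$ and $\int\beta\,dY=2\pi$. Let $\beta_i:=\beta(Y)$ on $D_i$, extended by zero.

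The natural length scale at $x$ is $\ell(x):=\rho+\dist(x,\Sigma\setminus\Omega)$. It equals $\rho$ outside $\Omega$. Let $[v]_k$ be the supremum over $x$ of the $C^{k,\alpha}$-norm of $v$ on the ball of radius $\ell(x)/2$ about $x$, measured in the metric $\ell(x)^{-2}g$. We put
\begin{equation*}
\|u\|:=\rho^{-2}[u]_2,\qquad
\|\sigma\|_*:=\rho^{-2}\big([\ell^2\sigma]_0+\|\sigma\|_{L^2(\Omega)}\big).
\end{equation*}
On $\R^I$ we use the maximum norm.

\begin{lemma}
\label{3_1}
There are $c,C>0$ such that the following holds for all small $\rho$. For every $\sigma\in C^{0,\alpha}(\Sigma)$ and $b\in\R^I$ there is exactly one pair $(u,t)\in C^{2,\alpha}(\Sigma)\times\R^I$ with
\begin{equation}
\label{eq:3_3}
Ju=\sigma+\sum_it_i\beta_i,\qquad u|_{\partial\Sigma}=0,\qquad
\rho^{-4}\int_\Sigma u\beta_i\,d\mu_g=b_i\quad(i\in I).
\end{equation}
It satisfies
\begin{equation}
\label{eq:3_4}
\|u\|+|t|\le C(\|\sigma\|_*+|b|).
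\end{equation}
For $\sigma=0$ we have $t=-\Lambda b$, where the matrix $\Lambda$ is symmetric and $\Lambda_{ii}\ge c$ for all $i$.
\end{lemma}
\begin{proof}
The problem \eqref{eq:3_3} is Fredholm of index zero. So existence and uniqueness follow from the a priori estimate \eqref{eq:3_4}.

Testing the equation with $\beta_i$ gives $|t_i|\le C(\rho^{-2}\sup|u|+\|\sigma\|_*)$. Schauder estimates at the scale $\ell$, in the interior and at $\partial\Sigma$, give the same bound for $\|u\|$. Together with \eqref{eq:3_1} we obtain
\begin{equation}
\label{eq:3_5}
\|u\|+|t|\le C(S+\|\sigma\|_*),\qquad S:=\rho^{-2}\sup_{\Sigma\setminus\Omega}|u| .
\end{equation}

We bound $S$ by a blow-up argument. Consider a sequence $\rho\to0$ and solutions with $\|u\|+|t|$ bounded and $\|\sigma\|_*\to0$. Rescale the metric by $\rho^{-2}$ about arbitrary points of $\overline{\Sigma\setminus\Omega}$. By \eqref{eq:3_2}, along a subsequence the surfaces converge to a plane or a half-plane $P$. The points $x_j$ converge to an $N$-separated set $\{Y_j\}$, which has at least two elements and distance at least $N$ from $\partial P$. The functions $\rho^{-2}u$ converge in $C^2_{loc}$ to a bounded function $U$. Keeping the names $t_j$ and $b_j$ for the limits, we have
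\begin{equation*}
\Delta U=\sum_jt_j\beta(\cdot-Y_j),\qquad U|_{\partial P}=0,\qquad\int U\beta(\cdot-Y_j)=b_j .
\end{equation*}
Suppose that only finitely many $b_j$ are nonzero. Take logarithmic cut-off functions $\chi_n$, equal to $1$ on larger and larger discs, with $\int|\nabla\chi_n|^2\to0$. After modifying them on the discs $B_2(Y_j)$, which increases the Dirichlet integral at most by a fixed factor, they are constant on every $B_1(Y_j)$. Testing with $U\chi_n^2$ gives
\begin{equation*}
\int|\nabla(U\chi_n)|^2=\int U^2|\nabla\chi_n|^2-\sum_jt_jb_j\chi_n(Y_j)^2 .
\end{equation*}
Since $U$ is bounded, it follows that
\begin{equation}
\label{eq:3_6}
\int_P|\nabla U|^2\le-\sum_jt_jb_j .
\end{equation}

If \eqref{eq:3_4} were false, \eqref{eq:3_5} would provide such a sequence with $S=1$ and $|b|\to0$. We rescale about points at which the supremum $S$ is attained. Then $|U(0)|=1$ and all $b_j$ vanish. By \eqref{eq:3_6} the function $U$ is constant, and the constraints force $U=0$. This contradiction proves \eqref{eq:3_4}.

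For two solutions with $\sigma=0$, Green's formula gives $\sum_it_ib_i'=\sum_it_i'b_i$. Thus $\Lambda$ is symmetric. Now take $\sigma=0$, let $b$ be the $i$-th unit vector, and rescale about $x_i$. Every limit $U$ has weighted mean $1$ at one of the points $Y_j$ and weighted mean $0$ at another, so it is not constant. By \eqref{eq:3_6}, every limit of $\Lambda_{ii}=-t_i$ is positive. Hence $\Lambda_{ii}\ge c$ for small $\rho$.
\end{proof}

Lemma \ref{2_2} requires $t_i\neq0$. We achieve this by a suitable choice of $b$, following Bang \cite{Bang}.

\begin{lemma}
\label{3_2}
Let $C_1>0$. There is $T=T(C_1)$ such that for every small $\rho$ one can choose $b\in\R^I$ with the following property. For all $\sigma$ with $\|\sigma\|_*\le C_1$, the solution of \eqref{eq:3_3} satisfies
\begin{equation*}
\|u\|\le T\qquad\text{and}\qquad1\le|t_i|\le T\quad(i\in I).
\end{equation*}
\end{lemma}
\begin{proof}
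Choose $\epsilon\in\{-1,1\}^I$ so that $\epsilon\cdot\Lambda\epsilon$ is maximal. Reversing the $i$-th sign does not increase this quantity, so $\sum_{j\neq i}\epsilon_i\Lambda_{ij}\epsilon_j\ge0$. Therefore
\begin{equation*}
|(\Lambda\epsilon)_i|\ge\Lambda_{ii}\ge c\qquad\text{for all }i .
\end{equation*}
For $b=M\epsilon$, linearity and \eqref{eq:3_4} give $|t_i|\ge cM-CC_1$. Take $M=(1+CC_1)/c$. The upper bounds follow from \eqref{eq:3_4}.
\end{proof}

\section{Building the Constant Mean Curvature Immersion}
\label{sec:4}
\begin{proof}[Proof of Theorem \ref{1_2}]
Choose $N$ so large that the discs $D_i$ have total area less than $\varepsilon$ for all small $\rho$. This is possible because $|I|\le C_0(N\rho)^{-2}$.

The function $\sigma_0:=2-\bar H(f_\rho)$ vanishes on $\Omega$ and equals $2$ on each $D_i$. By \eqref{eq:3_2}, $\|\sigma_0\|_*$ is bounded independently of $\rho$. Let $C_1$ be a bound for $\|\sigma_0\|_*+1$, and take $b$ from Lemma \ref{3_2}. The set
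\begin{equation*}
\mathcal B:=\big\{\eta\in C^{0,\alpha}(\Sigma):\ \|\eta\|_*\le1,\ \eta=0\text{ on every }D_i\big\}
\end{equation*}
is convex and compact in $C^0(\Sigma)$. To each $\eta\in\mathcal B$ we associate an immersion $f_\eta$ with Delaunay ends.

Let $(u,t)$ solve \eqref{eq:3_3} with $\sigma=\sigma_0+\eta$. On $D_i$ we have $\Delta u=2+t_i\beta_i$. Let $\psi$ be the radial solution of $\Delta\psi=\beta$ which equals $\log|Y|$ for $|Y|\ge\frac12$. Then
\begin{equation}
\label{eq:4_1}
u=\rho^2\big(t_i\psi(Y)+\tfrac12|Y|^2+p_i(Y)\big)\qquad\text{on }D_i,
\end{equation}
where $p_i$ is harmonic. After enlarging $T$, independently of $\rho$, $\eta$ and $i$, we have $\|p_i\|_{C^{2,\alpha}}\le T$ and $1\le|t_i|\le T$.

Lemma \ref{2_2} provides an end $E_i$ for the pair $(t_i,p_i)$, which we place in the Euclidean coordinates attached to $x_i$. By \eqref{eq:4_1}, its collar is the graph of $u+\rho^2\gamma_i$ over $\frac12\le|Y|\le1$. Extend $\gamma_i$ to $\frac12\le|Y|\le2$ by a fixed linear operator which is bounded on $C^2$ and on $C^{2,\alpha}$, and which produces functions vanishing near $|Y|=2$. Let $v$ be the sum of the functions $\rho^2\gamma_i$, extended by zero for $|Y|\ge2$. We define
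\begin{equation*}
f_\eta:=\begin{cases}
f_\rho+(u+v)\nu&\text{on }\Sigma\setminus\bigcup_iD_i,\\
E_i&\text{on }D_i\setminus\{x_i\},\text{ parametrised by }Y=e^{-s}{\bf e}_\theta .
\end{cases}
\end{equation*}
The two formulas agree on the collars. So for small $\rho$ the map $f_\eta$ is a $C^{2,\alpha}$-immersion. It has $\bar H=2$ on each $D_i\setminus\{x_i\}$.

Outside the discs we have $Ju=\sigma_0+\eta$. With the remainder $Q$ from Lemma \ref{A_1} this gives
\begin{equation}
\label{eq:4_2}
\bar H(f_\eta)=2+\eta+\mathcal E(\eta),\qquad\mathcal E(\eta):=Jv+Q(u+v).
\end{equation}
On $\partial D_i$ we have $\bar H(f_\eta)=2$ by continuity, and $\eta=0$. Hence $\mathcal E(\eta)$ vanishes there. We extend it by zero to the discs and obtain a H\"older continuous function on $\Sigma$.

The term $Jv$ is supported outside $\Omega$, and by Lemma \ref{2_2} its scaled H\"older norm is at most $C\rho^{3/4}$. Lemma \ref{A_1}, applied with $\delta=C\rho^2/\ell$, shows that the scaled H\"older norm of $Q(u+v)$ near $x$ is at most $C\rho^4\ell(x)^{-2}$. Since $\int_\Omega\ell^{-4}\,d\mu_g\le C\rho^{-3}$, we arrive at
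\begin{equation*}
\|\mathcal E(\eta)\|_*\le C\big(\rho^{3/4}+\rho^2+\rho^{-2}\rho^4\rho^{-3/2}\big)\le C\rho^{1/2}.
\end{equation*}
Thus $\eta\mapsto-\mathcal E(\eta)$ maps $\mathcal B$ into itself once $\rho$ is small.

This map is continuous in $C^0$. Indeed, if $\eta_n\to\eta$ uniformly in $\mathcal B$, then $u_n\to u$ in $C^2$ and $t_n\to t$, by compactness and the uniqueness in Lemma \ref{3_1}. Lemma \ref{2_2} then gives $v_n\to v$ in $C^2$, and so $\mathcal E(\eta_n)\to\mathcal E(\eta)$ uniformly.

By Schauder's fixed point theorem there is $\eta\in\mathcal B$ with $\eta+\mathcal E(\eta)=0$. By \eqref{eq:4_2}, $f_*:=f_\eta$ has $\bar H\equiv2$. It is smooth up to the boundary by elliptic regularity. It is proper, since it has finitely many ends and these are Delaunay ends. On $\partial\Sigma$ we have $u=v=0$ and $f_\rho=f$, which is (ii).

Outside the discs, $|u+v|+|\nabla(u+v)|\le C\rho$. With \eqref{eq:3_2} this yields the first estimate in (iii). On a fixed neighbourhood of $K$ the scale $\ell$ is bounded below, so there $f_*=f+u\nu$ with $\|u\|_{C^{2,\alpha}}\le C\rho^2$. Both $f$ and $f_*$ have $\bar H=2$ on this neighbourhood, and $u=0$ on $\partial\Sigma$. Schauder estimates give $\|u\|_{C^k(K)}\le C_k\rho^2$, and (iii) follows for small $\rho$.
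\end{proof}

\begin{proof}[Proof of Corollary \ref{1_3}]
We apply Theorem \ref{1_2} to each component of the surface in question.

(i) Every $\Gamma$ bounds a Seifert surface, so admissible data exist. For admissible data take $f\in\mathcal A$ and $K=\emptyset$.

(ii) Give $\Sigma$ a real analytic structure and approximate $f\in\mathcal A$ in $C^\infty$ by a real analytic immersion $\tilde f$. Its boundary data approximate $(\Gamma,{\bf n})$. By the Cauchy--Kovalevskaya theorem there is a function $v$ near $\partial\Sigma$ with $v=0$ and $\nabla v=0$ on $\partial\Sigma$, such that $\bar H(\tilde f+v\nu)=2$. Cutting off $v$ at a small distance $\delta$ from $\partial\Sigma$ gives a function whose $C^1$-norm is $O(\delta)$. So we obtain an immersion with the boundary data of $\tilde f$ and with $\bar H=2$ near $\partial\Sigma$. Now take $K=\partial\Sigma$.

(iii) Enlarge the domain slightly and join it along its rim to a nearby parallel copy. This produces a closed immersed oriented surface which contains a neighbourhood of the domain. Let $K$ be the domain.
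\end{proof}

\section{The Infimum of the Helfrich Energy}
\label{sec:5}
For Theorem \ref{1_1} the surfaces have to be compact and the conormal has to be attained exactly, while a small error in the mean curvature is allowed. We therefore use an explicit construction with a periodic corrector, as in the homogenisation of perforated domains \cite{CioranescuMurat}.

\begin{lemma}
\label{5_1}
Let $\mathcal A\neq\emptyset$ and $\varepsilon>0$. There is $C$ such that for all small $\rho$ there is an immersion in $\mathcal A$ with
\begin{equation*}
|\bar H-2|\le\varepsilon,\qquad\int_\Sigma(\bar H-2)^2\,d\mu_g\le C\rho^2,\qquad
C^{-1}\rho^{-2}\le\mu_g(\Sigma)\le C\rho^{-2}.
\end{equation*}
\end{lemma}
\begin{proof}
{\bf The corrector.} Take $f\in\mathcal A$ and let $d$ be the distance to $\partial\Sigma$. Adding the normal graph of $\frac12d^2(2-\bar H)$, cut off close to $\partial\Sigma$, preserves \eqref{eq:1_3} and makes $\bar H=2$ on $\partial\Sigma$. After a perturbation in the interior we may also assume $\bar H\not\equiv2$.

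By Theorem \ref{A_2} there is a holomorphic immersion $z:\Sigma\to\mathbb C$. Write $g=e^{2\omega}|dz|^2$ and $a:=e^{2\omega}(2-\bar H)$. Let $x_i$ be the points of $z^{-1}(\rho\Z^2)$. There are at most $C\rho^{-2}$ of them. Since $a$ is smooth and vanishes on $\partial\Sigma$, cut-off functions at the scale $\rho$ yield a smooth function $a_\rho$ with the following properties:
\begin{itemize}
\item $a_\rho=a+O_\rho(\rho)$,
\item $a_\rho$ equals a constant $a_i$ on the disc $\{|z-z(x_i)|\le\rho/4\}$ about $x_i$,
\item $a_\rho=0$ where $d\le\rho$.
\end{itemize}

Let $G$ be an even $\Z^2$-periodic solution of $\Delta G=1-\sum_{n\in\Z^2}\delta_n$. For $|Z|<1$,
\begin{equation}
\label{eq:5_1}
G(Z)=-\tfrac1{2\pi}\log|Z|+\tfrac14|Z|^2+(\text{an even harmonic function}).
\end{equation}
Put $u:=\rho^2a_\rho\,G(z/\rho)$. Away from the discs $\{|z-z(x_i)|\le\rho/16\}$ with $a_i\neq0$, we have $u=O_\rho(\rho^2)$ and $\Delta_fu=2-\bar H+O(\rho)$. By Lemma \ref{A_1},
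\begin{equation}
\label{eq:5_2}
\bar H(f+u\nu)=2+O(\rho)
\end{equation}
there. Moreover $u$ vanishes near $\partial\Sigma$. It remains to modify $f+u\nu$ near each $x_i$ with $a_i\neq0$.

{\bf The necks.} Choose Euclidean coordinates $(y,x_3)$ with origin $f(x_i)$ and $e_3=\nu(x_i)$, such that along $f$
\begin{equation*}
y=e^{\omega_i}(z-z(x_i))+O(|z-z(x_i)|^2),\qquad\omega_i:=\omega(x_i).
\end{equation*}
Then $f$ is the graph of $P(y)+O(|y|^3)$, where $P$ is a quadratic form with $\Delta P=\bar H(x_i)$. Let $r=|y|$. Over the annulus $\frac\rho8\le e^{-\omega_i}r\le\frac\rho5$, the surface $f+u\nu$ is the graph of
\begin{equation*}
P(y)+\rho^2a_i\,G(e^{-\omega_i}y/\rho)+O_\rho(\rho^3).
\end{equation*}
Put $\tau:=-\rho^2a_i/(2\pi)$. We have $\Delta P+a_ie^{-2\omega_i}=2+O(\rho)$. By \eqref{eq:5_1} and \eqref{eq:2_5}, the graph function therefore equals
\begin{equation}
\label{eq:5_3}
c_i+w_\tau(r)+p(y)+O_\rho(\rho^3).
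\end{equation}
Here $c_i$ is a constant, and $p$ is harmonic on the whole disc $e^{-\omega_i}r\le\frac\rho5$, with $|\nabla^jp|\le Cr^{2-j}$ for $j=0,1,2$. Within the annulus we cut off the last term in \eqref{eq:5_3}. This preserves \eqref{eq:5_2}.

Let $L\ge4$, and let $\rho$ be so small that $L^2|\tau|$ is much smaller than $\rho$. Choose a function $\chi(r)\in[0,1]$ which vanishes for $r\le L|\tau|$, equals $1$ for $r\ge L^2|\tau|$, and satisfies $r|\chi'|+r^2|\chi''|\le C/\log L$. We continue the surface inwards, down to $r=2|\tau|$, as the graph of
\begin{equation*}
c_i+w_\tau+\chi p .
\end{equation*}
The mean curvature of the graph of a function $w$ is $\Delta w+b^{jk}(\nabla w)\partial_{jk}w$, where $|b(\xi)|\le C|\xi|^2$ and $|Db(\xi)|\le C|\xi|$. With $\kappa:=|\tau|/r+r$ we have
\begin{equation*}
|\nabla w_\tau|+r|\nabla^2w_\tau|\le C\kappa,\qquad|\nabla(\chi p)|+r|\nabla^2(\chi p)|\le Cr .
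\end{equation*}
The graph of $w_\tau$ has $\bar H=2$. Hence the new graph has $\bar H=2$ for $r\le L|\tau|$, and
\begin{equation}
\label{eq:5_4}
|\bar H-2|\le|\Delta(\chi p)|+C\kappa^2\qquad\text{for }r\ge L|\tau| .
\end{equation}
As $p$ is harmonic, $\Delta(\chi p)$ is supported in $r\le L^2|\tau|$ and is bounded by $C/\log L$. So the right-hand side of \eqref{eq:5_4} is at most $C/\log L+C\rho^2$, with $C$ independent of $L$. We fix $L$ such that it is less than $\varepsilon$ for small $\rho$. The integral of its square is then at most $C(\tau^2+\rho^6)\le C\rho^4$.

{\bf The spheres.} Near $r=2|\tau|$ the surface is exactly the Delaunay surface \eqref{eq:2_2}. We follow it through its neck to the next sheet, on which $r$ increases again. On that sheet we replace \eqref{eq:2_2} by
\begin{equation*}
r\sin\phi=\tau\zeta(r)+r^2,
\end{equation*}
where $\zeta$ is a fixed smooth function, equal to $1$ for $r\le\frac18$ and to $0$ for $r\ge\frac14$. By \eqref{eq:2_1},
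\begin{equation*}
\bar H-2=\tau\zeta'/r=O(\rho^2).
\end{equation*}
From $r=\frac14$ on we have $\sin\phi=r$. So the profile is a unit circle, which we follow across the equator to the opposite pole. In this way a disc about $x_i$ has been replaced by a smoothly immersed disc. Its area is bounded above and below by positive constants, and it contributes at most $C\rho^4$ to $\int(\bar H-2)^2\,d\mu_g$.

The resulting immersion of $\Sigma$ agrees with $f$ near $\partial\Sigma$, so it lies in $\mathcal A$. The region where \eqref{eq:5_2} holds contributes $O(\rho^2)$ to the energy. The at most $C\rho^{-2}$ modified discs contribute $O(\rho^4)$ each. Since $a\not\equiv0$, their number is at least $C^{-1}\rho^{-2}$. This proves all three estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1_1}]
For $f\in\mathcal A$, the divergence theorem and Stokes' theorem give
\begin{equation}
\label{eq:5_5}
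\int_\Sigma(\bar H-H_0)\nu\,d\mu_g=-\int_\Gamma{\bf n}\,ds-\frac{H_0}2\int_\Gamma x\times dx=-F .
\end{equation}
In particular $\bar H\equiv H_0$ is impossible if $F\neq0$. The other assertions of (i) follow from Lemma \ref{5_1} by letting $\rho\to0$.

For (ii), apply Lemma \ref{5_1} with $\varepsilon=1$ and $\rho=\rho_0\lambda^{1/4}$, where $\rho_0$ is small and fixed. This gives
\begin{equation*}
m(\lambda)\le C(\rho^2+\lambda\rho^{-2})\le C\sqrt\lambda .
\end{equation*}
The lower bound follows from \eqref{eq:5_5} and the inequality $(\bar H-H_0)^2+\lambda\ge2\sqrt\lambda\,|\bar H-H_0|$. Finally, if $W_{H_0,\lambda}(f)\le2m(\lambda)$, then $\lambda\mu_g(\Sigma)\le C\sqrt\lambda$. By \eqref{eq:5_5} and the Cauchy--Schwarz inequality, also
\begin{equation*}
|F|^2\le\mu_g(\Sigma)\int_\Sigma(\bar H-H_0)^2\,d\mu_g\le C\sqrt\lambda\,\mu_g(\Sigma).\qedhere
\end{equation*}
\end{proof}

\appendix
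\section{Auxiliary Results}
\label{sec:A}
We record the expansion of the mean curvature used in sections \ref{sec:4} and \ref{sec:5}, and the result on Riemann surfaces used in section \ref{sec:5}.

\begin{lemma}
\label{A_1}
Let $f$ be an immersion with $|\nabla^jA|\le C\ell^{-j}$ for $j=0,1,2$ on a ball of radius $\ell\le C$. Let $v$ have $C^{2,\alpha}$-norm at most $\delta\ell$ in the metric $\ell^{-2}g$, where $\delta$ is small. Then
\begin{equation*}
\bar H(f+v\nu)=\bar H(f)+Jv+Q(v),
\end{equation*}
and the $C^{0,\alpha}$-norm of $Q(v)$ in the same metric is at most $C(\delta^2+\delta^3/\ell)$.
\end{lemma}
\begin{proof}
The differential of $f+v\nu$ is $df\circ(\mathrm{id}-vA)+\nu\,dv$. Hence its mean curvature is a linear combination of $\nabla^2v$, $A$ and $v\,\nabla A\otimes\nabla v$, with coefficients depending smoothly on $(vA,\nabla v)$. The mean curvature is unchanged when $\nabla v$ is replaced by $-\nabla v$ in the coefficients of $\nabla^2v$ and $A$, so these coefficients have no terms linear in $\nabla v$. The part linear in $v$ is $Jv$. Therefore
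\begin{equation*}
|Q(v)|\le C\big((|v|+|\nabla v|^2)|\nabla^2v|+v^2+|\nabla v|^2+|v||\nabla A||\nabla v|\big).
\end{equation*}
Now insert $|\nabla^jv|\le\delta\ell^{1-j}$. The H\"older seminorm is estimated in the same way.
\end{proof}

\begin{theorem}[see \cite{GunningNarasimhan}]
\label{A_2}
Every open Riemann surface admits a holomorphic immersion into $\mathbb C$.
\end{theorem}
In section \ref{sec:5} this is applied to the interior of a slightly larger surface containing $\Sigma$, to which the metric has been extended smoothly.

\end{document}
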